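\documentclass[11pt,leqno]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{fact}{Fact}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Pw}{\mathcal{P}}
\newcommand{\Sign}{\mathit{Sign}}
\newcommand{\Sen}{\mathit{Sen}}
\newcommand{\Mod}{\mathit{Mod}}
\newcommand{\Fr}{\mathit{Fr}}
\newcommand{\Nm}{\mathit{Nm}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\at}{\mathrm{at}}
\newcommand{\cl}{\mathrm{cl}}
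\newcommand{\Clop}{\mathrm{Clop}}
\newcommand{\impl}{\Rightarrow}
\newcommand{\lo}[1]{\mathcal{#1}}

\begin{document}

\title{Filtered Products and Horn Sentences\\ in Stratified Institutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend Diaconescu's {\L}o\'s theorem for stratified institutions from
ultrafilters to all filters, in the form of a Feferman--Vaught theorem.
We then characterise the sentences preserved by filtered products, those
preserved by filtered factors, and those preserved by both. The results
apply to modal, hybrid, polyadic and first order modal logics. For
propositional modal logic the three properties are decidable, and the
first characterisation gives a grammar for the intersection of modal
logic with Horn first order logic, a problem raised by Jung, Papacchini,
Wolter and Zakharyaschev. The grammar uses variables, and we prove that
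no bounded number of them is enough.
\end{abstract}

\section{Introduction}

The theory of institutions of Goguen and Burstall \cite{ins} makes it
possible to do model theory without fixing a logic (see \cite{iimt}).
Stratified institutions \cite{strat,D} let satisfaction depend on a state
of the model, and so bring modal and hybrid logics within the same
theory. They have since been used for forcing \cite{gaina} and for
amalgamation and diagrams \cite{decomp}. Continuing \cite{upins,ks},
Diaconescu \cite{D} proved a {\L}o\'s theorem for stratified institutions
and derived compactness results from it. For ultrafilters that theorem
covers all sentences. For other filters it gives sufficient conditions
only, which cover mainly the sentences built from atoms by conjunction,
existential quantification, possibility and $@$. It does not determine
the truth value of a general sentence in a filtered product, and it has
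no converse.

Here we settle both matters, under hypotheses that \cite{D} verifies for
all its examples. We compute the theory of any filtered product from the
theories of its factors, and we say exactly which sentences have each of
the two preservation properties considered in \cite{D}.

In first order logic such results are classical. The computation is due
to Feferman and Vaught \cite{FV}. The sentences preserved by reduced
products are the Horn sentences, by Keisler \cite{keisler} and Galvin
\cite{galvin}. The sentences preserved in both directions are the
h-sentences of Palyutin \cite{palyutin} (see Fronteau \cite{fronteau}),
and direct factors were studied in \cite{keisler2}. These theorems do not
give their modal counterparts by translation, because the first order
formulas that they produce need not be sentences of the logic one started
from. Outside first order logic there are composition theorems for
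products in modal and related logics \cite{rabinovich,JMS}, and a
{\L}o\'s theorem for regular formulas and reduced products in enriched
logic \cite{KT}. A converse was missing even for basic modal logic. Sturm
\cite{sturm} proposed a class of modal Horn formulas. Jung, Papacchini,
Wolter and Zakharyaschev \cite{JPWZ} showed that it misses some modal
formulas that are Horn in the first order sense, and asked, after their
Theorem~1, for a syntactic extension that captures all of them.

\subsection*{Summary and Contributions.}

\begin{enumerate}
\item We recall the notions that we need from \cite{D} and three
classical facts about Boolean algebras.

\item We treat quantifiers, polyadic modalities and $@$ as instances of
one notion of operator. The hypotheses of \cite{D} imply that these
operators are \emph{exact} for filtered products.

\item We prove a Feferman--Vaught theorem (Thm.~\ref{fv}). The {\L}o\'s
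theorem of \cite{D} is its case of the two-element Boolean algebra.

\item We prove that a sentence is preserved by all filtered products if
and only if it is equivalent to a Horn sentence (Thm.~\ref{horn}), both
for local and for global satisfaction. The proof takes place in ZFC and
uses no saturated models.

\item We characterise preservation by all filtered factors
(Thm.~\ref{factors}), and preservation in both directions
(Thm.~\ref{hthm}). For the latter it is enough to test one filter whose
Boolean algebra is not atomic, and this condition on the filter is sharp.

\item We apply the results to the thirteen logics of \cite{D}. For
propositional modal logic we obtain decidability and a grammar as
requested in \cite{JPWZ} (Cor.~\ref{modal}). We show that its variables
cannot be removed, or even bounded in number (Prop.~\ref{lower}).
\end{enumerate}

\section{Institution theoretic and Boolean preliminaries}

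Statements of \cite{D} are cited by their numbers in the arXiv version.

\begin{definition}[Stratified institution \cite{strat,D}]
A \emph{stratified institution} $\I$ has a category $\Sign$ of
signatures, functors $\Sen\colon\Sign\to\Set$ and
$\Mod\colon\Sign^{\mathrm{op}}\to\mathbf{CAT}$, and for each $\Sigma$ a
functor $\sem{\_}\colon\Mod(\Sigma)\to\Set$ giving the \emph{states} of
a model. For each $\chi\colon\Sigma\to\Sigma'$ it has maps
$\sem{M'}_\chi\colon\sem{M'}\to\sem{\Mod(\chi)(M')}$, natural in $M'$
and compatible with composition. Finally it has a relation
$M\models^w\rho$, for $w\in\sem{M}$, such that
\[
M'\models^{w'}\Sen(\chi)(\rho)\quad\text{if and only if}\quad
\Mod(\chi)(M')\models^{\sem{M'}_\chi(w')}\rho .
\]
As in \cite{D}, satisfaction is assumed invariant under isomorphisms.
\end{definition}

A \emph{pointed model} is a pair $a=(M,w)$ with $w\in\sem{M}$, and
$a\models\rho$ means $M\models^w\rho$. The $\chi$-reduct of $(M',w')$ is
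$(\Mod(\chi)(M'),\sem{M'}_\chi(w'))$. Pointed models form the \emph{local
institution} $\I^\sharp$. Equivalence and entailment of sentences refer
to $\I^\sharp$ unless we say otherwise. In the \emph{global institution}
$\I^*$, defined when the maps $\sem{M'}_\chi$ are surjective,
$M\models^*\rho$ means that $\rho$ holds at all states of $M$.

All filters are proper. If $F$ is a filter over $I$ and $J\in F$, then
$F|_J=\{J'\in F\mid J'\subseteq J\}$. Throughout, $\F$ is a class of
filters that contains $F|_J$ whenever $J\in F\in\F$.

\begin{definition}[Filtered products \cite{upins,D}]
An \emph{$F$-product} of $(M_i)_{i\in I}$ consists of direct products
$M_J=\prod_{j\in J}M_j$, for $J\in F$, with their projections, and a
colimit $(\mu_J\colon M_J\to M_F)_{J\in F}$ of the directed diagram that
they form. A functor $G$ \emph{preserves} $\F$-products when it maps such
data to data of the same kind, for all $F\in\F$. It \emph{invents}
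$\F$-products when for each such $F$-product and each $B$ with
$G(B)=M_F$ there are $J\in F$ and an $F|_J$-product with vertex $B$ that
$G$ maps to the part of the given one indexed by $F|_J$. We say that $\I$
has \emph{concrete} $\F$-products when each $\Mod(\Sigma)$ has
$\F$-products and $\sem{\_}$ preserves them.
\end{definition}

Let the $\F$-products be concrete. States $w_i\in\sem{M_i}$ determine
states $w_J\in\sem{M_J}$, and we call $(M_F,\sem{\mu_I}(w_I))$ an
\emph{$F$-product of the pointed models} $(M_i,w_i)$. The following holds
because colimits are unique, $F|_J$ is cofinal in $F$, and directed
colimits of sets have their usual description.

\begin{fact}\label{P}
Let $F\in\F$.
\begin{enumerate}
\item The $F$-products of a family of pointed models form one isomorphism
class, which depends only on the isomorphism classes of the factors.
\item For $J\in F$ they are also the $F|_J$-products of the subfamily
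indexed by $J$.
\item Each state of $M_F$ is $\sem{\mu_J}(k)$ for some $J\in F$ and
$k\in\sem{M_J}$. Two such $k$ give the same state if and only if their
components agree on a set in $F$.
\end{enumerate}
\end{fact}

\begin{definition}
A sentence $\rho$ is \emph{preserved by $F$-products} when
$\{i\mid a_i\models\rho\}\in F$ implies $a\models\rho$, for every
$F$-product $a$ of pointed models $(a_i)_{i\in I}$. It is
\emph{preserved by $F$-factors} when the converse implication always
holds.
\end{definition}

By Fact~\ref{P}, requiring this for all $F\in\F$ gives the notions of
\cite[Dfn.~5.6]{D}. We speak of \emph{filtered} products and factors when
$F$ ranges over all filters.

A \emph{Boolean space} $\Omega$ is a non-empty compact Hausdorff space
with a basis of clopen sets, and $\Clop(\Omega)$ is its algebra of clopen
sets. \emph{All maps from Boolean spaces to finite sets are understood to
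be continuous.} Let $\Omega_F$ be the space of the ultrafilters that
extend $F$, so that $\Clop(\Omega_F)\cong\Pw(I)/F$. For $J\in F$ we
identify $\Omega_{F|_J}$ with $\Omega_F$. A function $u$ from $J$ to a
finite set $D$ gives a map $\hat u\colon\Omega_F\to D$, where $\hat u(U)$
is the $d$ with $u^{-1}(d)\in U$. Every map $\Omega_F\to D$ arises in
this way, the construction commutes with forming tuples, and for
$D'\subseteq D$
\begin{equation}\label{hat}
\hat u(\Omega_F)\subseteq D'\quad\text{if and only if}\quad
u^{-1}(D')\in F .
\end{equation}

\begin{fact}[see {\cite[Sects.~5.5, 6.3]{CK}}]\label{B}\leavevmode
\begin{enumerate}
\item (Ershov \cite{ershov}) Every non-trivial Boolean algebra is
elementarily equivalent to $\Pw(I)/F$ for some filter $F$ over some set
$I$.
\item Finite direct products of first order structures preserve
elementary equivalence.
\item (Tarski) The first order theory of Boolean algebras is decidable.
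\end{enumerate}
\end{fact}

\section{The operators of stratified institutions}

Quantifiers, possibilities and $@$ all assert that certain pointed models
exist. We first isolate this pattern, and then the way in which it
interacts with filtered products.

\begin{definition}[Operator]
An \emph{operator} $o\colon\Sigma\to\Sigma_1\dots\Sigma_n$ assigns to each
pointed $\Sigma$-model $a$ a class $o(a)$ of tuples $b=(b^1,\dots,b^n)$,
its \emph{witnesses}, where $b^k$ is a pointed $\Sigma_k$-model. We write
$b\models\vec\rho$ when $b^k\models\rho_k$ for all $k$. By
$\langle o\rangle\vec\rho$ we denote any $\Sigma$-sentence that holds in
$a$ exactly when $b\models\vec\rho$ for some $b\in o(a)$.
\end{definition}

Filtered products of tuples are taken componentwise.

\begin{definition}[Exactness]
The operator $o$ is \emph{$\F$-exact} when, for each $F\in\F$ and each
$F$-product $a$ of $(a_i)_{i\in I}$,
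\begin{itemize}
\item[--] \emph{(forth)} if $J\in F$ and $b_j\in o(a_j)$ for $j\in J$,
then some $b\in o(a)$ is an $F|_J$-product of $(b_j)_{j\in J}$; and
\item[--] \emph{(back)} each $b\in o(a)$ is an $F|_J$-product of
witnesses $b_j\in o(a_j)$, $j\in J$, for some $J\in F$.
\end{itemize}
\end{definition}

In \cite{D}, a \emph{frame extraction} $\Fr$ equips $\sem{M}$ with
relations $\Fr(M)_\lambda$, and a \emph{nominals extraction} $\Nm$ equips
it with constants $\Nm(M)_\nu$, both functorially in $M$. The connectives
of \cite{D} are the sentences $\langle o\rangle\vec\rho$ for the following
operators.
\begin{itemize}
\item[--] For $(\exists\chi)$: $o_\chi(a)$ consists of the pointed models
whose $\chi$-reduct is isomorphic to $a$.
\item[--] For $\langle\lambda\rangle$: $o_\lambda(M,w)$ consists of the
tuples $((M,v_1),\dots,(M,v_n))$ with
$(w,v_1,\dots,v_n)\in\Fr(M)_\lambda$.
\item[--] For $@_\nu$: $o_\nu(M,w)=\{(M,\Nm(M)_\nu)\}$.
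\end{itemize}
The \emph{nominal sentence} of $\nu$ holds in $(M,w)$ when
$w=\Nm(M)_\nu$.

\begin{proposition}\label{exact}
Let $\I$ have concrete $\F$-products.
\begin{enumerate}
\item If $\Mod(\chi)$ preserves and invents $\F$-products, then $o_\chi$
is $\F$-exact.
\item If $\Fr$ preserves $\F$-products, then $o_\lambda$ is $\F$-exact.
\item The operator $o_\nu$ is $\F$-exact, and nominal sentences are
preserved by $\F$-products and $\F$-factors.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $a=(M_F,w)$ be an $F$-product of the $a_i=(M_i,w_i)$.

1. For (forth), let $b$ be an $F|_J$-product of the $b_j$. Since
$\Mod(\chi)$ preserves it and $\sem{\_}_\chi$ is natural, the reduct of
$b$ is an $F|_J$-product of the reducts of the $b_j$. By Fact~\ref{P} it
is isomorphic to $a$.

For (back), let $b=(M',w')\in o_\chi(a)$. By Fact~\ref{P}(1) we may assume
that its reduct is $a$ itself. Inventing gives $J\in F$, expansions
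$M'_j$ of the $M_j$, and an $F|_J$-product $\mu'$ of them with vertex
$M'$ that reduces to $\mu$. Write $w'=\sem{\mu'_{J'}}(k')$ with
$J'\in F|_J$, and put $k=\sem{M'_{J'}}_\chi(k')$. By naturality
$\sem{\mu_{J'}}(k)=w$ and $k_j=\sem{M'_j}_\chi(k'_j)$. Hence $k_j=w_j$
for all $j$ in some $J''\in F|_{J'}$. For these $j$ we have
$(M'_j,k'_j)\in o_\chi(a_j)$, and $b$ is the $F|_{J''}$-product of these
witnesses.

2. Here $\Fr(M_F)$ is the usual reduced product of relational structures.
So for $k^0,\dots,k^n\in\sem{M_J}$, the tuple of their images under
$\sem{\mu_J}$ lies in $\Fr(M_F)_\lambda$ if and only if
$\{j\in J\mid(k^0_j,\dots,k^n_j)\in\Fr(M_j)_\lambda\}\in F$. With
$k^0=w_J$ this gives (forth). It gives (back) after the states of a
witness are represented over a common $J$, by Fact~\ref{P}(3).

3. The projections and the $\mu_J$ preserve $\nu$. So
$(M_F,\Nm(M_F)_\nu)$ is an $F$-product of the $(M_i,\Nm(M_i)_\nu)$, and
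both claims follow from Fact~\ref{P}.
\end{proof}

\begin{definition}[Presentation]
An \emph{$\F$-presented} stratified institution has concrete
$\F$-products and comes with
\begin{itemize}
\item[--] distinguished sentences, the \emph{atoms}, which are preserved
by $\F$-products and $\F$-factors, and
\item[--] distinguished $\F$-exact operators,
\end{itemize}
such that it has $\top$, conjunctions, negations and all
$\langle o\rangle\vec\rho$ for these operators, and every sentence is
equivalent to one built from atoms by these means. It is
\emph{presented} when $\F$ is the class of all filters.
\end{definition}

From now on `operator' means distinguished operator.

\begin{example}\label{bench}
The logics of \cite{D} are propositional and first order modal logic
($\lo{MPL}$, $\lo{MFOL}$), their hybrid versions ($\lo{HPL}$,
$\lo{HFOL}$), the polyadic versions of these four ($\lo{MMPL}$,
$\lo{MMFOL}$, $\lo{MHPL}$, $\lo{MHFOL}$), four logics whose states are
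valuations ($\lo{OFOL}$, $\lo{MOFOL}$, $\lo{HOFOL}$, $\lo{HMOFOL}$), and
the two-layered hybrid logic $\lo{HHPL}$. We include $\top$ in their
grammars, and take carriers and sets of worlds to be non-empty.

The first twelve are presented. The atoms are the propositional or first
order atoms and the nominal sentences, and the operators are those of
Prop.~\ref{exact}. The hypotheses are established for all filters in
\cite[Ex.~5.1 and proof of Cor.~5.5]{D}. In brief, the worlds and the
carrier of a filtered product are reduced products of sets, the structure
at a world is the reduced product of the structures at its components,
and an expansion by a variable selects one element of one of these sets.

In $\lo{HHPL}$ each world $w$ of a model $M$ carries an $\lo{HPL}$-model
$M^w$, and we read a lower layer sentence $\rho$ as true at $w$ when
$M^w\models^*\rho$. Take the disjoint union of $\lo{HHPL}$ and
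$\lo{HPL}$, with the further operator
$o(M,w)=\{(M^w,v)\mid v\in\sem{M^w}\}$. Then $\rho$ is read as
$\neg\langle o\rangle\neg\rho$. The model at a world of a filtered
product is the filtered product of the models at its components, so $o$
is exact by Fact~\ref{P}. Thus this union is presented too.

First order logic with equality is presented, with one state per model.
It stays so when the models are restricted to an isomorphism closed class
of algebras closed under filtered products, and the signatures to
extensions by constants.
\end{example}

\section{Feferman--Vaught theorem in stratified institutions}

In this section $\I$ is $\F$-presented. We proceed in three steps:
\begin{enumerate}
\item pointed models are summarised by types, which range over finite
sets;
\item types are multiplied over Boolean spaces;
\item this multiplication is shown to compute filtered products.
\end{enumerate}
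The method adapts the finite calculus of \cite{FV,galvin}.

\subsection{Types and their products}

\begin{definition}[Shapes and types]
A \emph{$\Sigma$-shape} $s$ consists, inductively, of a finite set $A_s$
of $\Sigma$-atoms and a finite set $O_s$ of \emph{moves}
$m=(o,s_1,\dots,s_n)$, where $o\colon\Sigma\to\Sigma_1\dots\Sigma_n$ is an
operator and $s_k$ is a $\Sigma_k$-shape. Put
\[
T_m=T_{s_1}\times\dots\times T_{s_n},\qquad
T_s=\Pw(A_s)\times\prod_{m\in O_s}\Pw(T_m).
\]
The components of a \emph{type} $t\in T_s$ are written $t_\at$ and $t_m$.
The type of a pointed model $a$ is given by
\[
\tp_s(a)_\at=\{\alpha\in A_s\mid a\models\alpha\},\qquad
\tp_s(a)_m=\{\tp_m(b)\mid b\in o(a)\},
\]
where $\tp_m(b)=(\tp_{s_1}(b^1),\dots,\tp_{s_n}(b^n))$. The shape $s$
\emph{decides} $\rho$ when the truth of $\rho$ in $a$ depends only on
$\tp_s(a)$.
\end{definition}

\begin{fact}\label{types}
For each $t\in T_s$ there is a sentence $\tau_t$ that holds in $a$ exactly
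when $\tp_s(a)=t$. Each sentence is decided by some shape.
\end{fact}

Indeed, $\tau_t$ is a conjunction of atoms, of sentences
$\langle o\rangle(\tau_{v_1},\dots,\tau_{v_n})$ with $v\in T_m$, and of
their negations. A conjunction is decided by the componentwise union of
shapes deciding the conjuncts. If $s_k$ decides $\rho_k$, then the shape
with the single move $(o,s_1,\dots,s_n)$ decides
$\langle o\rangle\vec\rho$.

\begin{definition}[Product of types]
Let $\Omega$ be a Boolean space and $f\colon\Omega\to T_s$. An
\emph{$m$-section} of $f$ is a map $g\colon\Omega\to T_m$ with
$g(\xi)\in f(\xi)_m$ for all $\xi$. The type $\prod f\in T_s$ is defined
by induction on $s$:
\[
\Big(\prod f\Big)_\at=\bigcap_{\xi\in\Omega}f(\xi)_\at,\qquad
\Big(\prod f\Big)_m=\Big\{\prod g\ \Big|\ g\text{ an $m$-section of }f\Big\}.
\]
For maps into a finite product of sets of types, such as $g$, the product
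is taken componentwise.
\end{definition}

\begin{lemma}\label{definable}
From $s$ and $t\in T_s$ one can compute a formula
$\Phi_t((X_r)_{r\in T_s})$ of the language of Boolean algebras such that,
for all $f\colon\Omega\to T_s$,
\[
\prod f=t\quad\text{if and only if}\quad
\Clop(\Omega)\models\Phi_t[(f^{-1}(r))_{r\in T_s}].
\]
\end{lemma}

\begin{proof}
By induction on $s$. Put $X_r=f^{-1}(r)$. We have
$\alpha\in(\prod f)_\at$ if and only if $X_r=0$ whenever
$\alpha\notin r_\at$. We have $(r_1,\dots,r_n)\in(\prod f)_m$ if and only
if there are pairwise disjoint $(Y_v)_{v\in T_m}$ with join $1$ such that
\begin{itemize}
\item[--] $Y_v\wedge X_r=0$ whenever $v\notin r_m$, and
\item[--] for each $k$, $\Phi_{r_k}$ holds of the family
$(\bigvee\{Y_v\mid v_k=r'\})_{r'\in T_{s_k}}$.
\end{itemize}
Let $\Phi_t$ be the conjunction of these conditions or their negations,
as $t$ prescribes.
\end{proof}

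\subsection{The type of a filtered product}

\begin{theorem}\label{fv}
Let $F\in\F$, let $a$ be an $F$-product of $(a_i)_{i\in I}$, let $s$ be a
shape, and put $u(i)=\tp_s(a_i)$. Then
\[
\tp_s(a)=\prod\hat u .
\]
Consequently, for each sentence $\rho$ there are sentences
$\tau_1,\dots,\tau_l$ and a formula $\Phi$ of the language of Boolean
algebras, independent of $F$ and of the family, such that
\[
a\models\rho\quad\text{if and only if}\quad
\Pw(I)/F\models\Phi\big[\{i\mid a_i\models\tau_1\}/F,\dots,
\{i\mid a_i\models\tau_l\}/F\big].
\]
\end{theorem}

\begin{proof}
We use induction on $s$, for all $F\in\F$ at once. An atom $\alpha\in A_s$
holds in $a$ if and only if $\{i\mid\alpha\in u(i)_\at\}\in F$. By
\eqref{hat} this means $\alpha\in(\prod\hat u)_\at$. Now let $m\in O_s$
be a move with operator $o$.

\fbox{$\tp_s(a)_m\subseteq(\prod\hat u)_m$} Let $b\in o(a)$. By (back) it
is an $F|_J$-product of witnesses $b_j\in o(a_j)$. Put
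$v(j)=\tp_m(b_j)\in u(j)_m$. By \eqref{hat}, applied to the pair $(u,v)$,
the map $\hat v$ is an $m$-section of $\hat u$. By induction
$\tp_m(b)=\prod\hat v$.

\fbox{$(\prod\hat u)_m\subseteq\tp_s(a)_m$} Any $m$-section of $\hat u$
has the form $\hat v$, and then $J=\{j\mid v(j)\in u(j)_m\}\in F$. For
$j\in J$ choose $b_j\in o(a_j)$ of type $v(j)$. By (forth) some
$b\in o(a)$ is their $F|_J$-product. By induction
$\tp_m(b)=\prod\hat v$.

For the second statement let $s$ decide $\rho$. Take the sentences
$\tau_r$, $r\in T_s$, and let $\Phi$ be the disjunction of the $\Phi_t$
over the types $t$ of models of $\rho$.
\end{proof}

\begin{corollary}\label{los}
If $\F$ contains all ultrafilters, then
\begin{enumerate}
\item every sentence is preserved by ultraproducts and ultrafactors; and
\item if $E\models^*\rho$, then $E_0\models^*\rho$ for some finite
$E_0\subseteq E$.
\end{enumerate}
\end{corollary}

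\begin{proof}
1. For an ultrafilter $F$ the space $\Omega_F$ is one point. By induction
on shapes, the product of a map on one point is its value.

2. Otherwise choose, for each finite $E_0\subseteq E$, a global model of
$E_0$ and a state at which $\rho$ fails. Take an ultrafilter containing
all the sets $\{E_0\mid e\in E_0\}$, $e\in E$. By 1., $\rho$ fails in the
ultraproduct of these pointed models. By 1.\ and Fact~\ref{P}, each
$e\in E$ holds at all of its states. This is a contradiction.
\end{proof}

Item 1.\ is the {\L}o\'s theorem of \cite{D}. Item 2., obtained by the
usual argument, is the compactness of $\I^*$, of which \cite{D} proves
the version for satisfiability.

Conversely to Thm.~\ref{fv}, every product of types of pointed models
comes from a filter.

\begin{lemma}\label{realise}
Let $\I$ be presented. Let $f\colon\Omega\to T_s$, and suppose that each
value $r$ of $f$ is the type of a pointed model $a_r$. Then $\prod f$ is
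the type of an $F$-product of copies of the $a_r$, for some filter $F$
such that each $a_r$ occurs on a set of indices that meets every member
of $F$.
\end{lemma}

\begin{proof}
For each value $r$, Fact~\ref{B}(1) gives a filter $F_r$ over a set $I_r$
with $\Pw(I_r)/F_r\equiv\Clop(f^{-1}(r))$. Let $I$ be the disjoint union
of the $I_r$, let $F=\{J\mid J\cap I_r\in F_r\text{ for all }r\}$, and put
$a_r$ at the indices in $I_r$. Expand $\Pw(I)/F$ by the elements $I_r/F$,
and $\Clop(\Omega)$ by the elements $f^{-1}(r)$. The two structures are
the direct products of the $\Pw(I_r)/F_r$ and of the $\Clop(f^{-1}(r))$,
where in corresponding factors each new constant is $0$ in both or $1$ in
both. So they are elementarily equivalent by Fact~\ref{B}(2). Now apply
Lemma~\ref{definable} and Thm.~\ref{fv}.
\end{proof}

\section{Preservation theorems in stratified institutions}

This section has five parts. The first defines Horn sentences and relates
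them to products of types. The next three treat preservation by products,
by factors, and by both. The last returns to the concrete logics. Unless
stated otherwise, $\I$ is presented.

\subsection{Horn sentences}

A Horn condition may have to relate several witnesses to each other, so
we describe it with variables. Each variable has a signature and ranges
over pointed models of that signature.

\begin{definition}[Horn formula]\label{horndef}
\emph{Formulas} are built from $\top$, $\bot$ and expressions
$\alpha(x)$, with $\alpha$ an atom, by Boolean connectives and by
quantifiers $(\exists\vec y\in o(x))$ and $(\forall\vec y\in o(x))$, which
range over witnesses. The \emph{Horn formulas} are given by
\[
\theta::=\top\mid\bot\mid\alpha(x)\mid\theta\wedge\theta\mid
\alpha(x)\impl\theta\mid(\exists\vec y\in o(x))\theta\mid
(\forall\vec y\in o(x))\theta .
\]
\end{definition}

The variables add no expressive power.

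\begin{lemma}\label{elim}
A formula with at most one free variable can be rewritten into an
equivalent sentence of $\I$.
\end{lemma}

\begin{proof}
By induction we rewrite any formula as a Boolean combination of
expressions $\rho(z)$, with $\rho$ a sentence and $z$ a free variable.
Only $(\exists\vec y\in o(x))\theta$ needs attention. Rename $\vec y$
apart from $x$, and write $\theta$ as a disjunction of formulas
$\psi\wedge\rho_1(y_1)\wedge\dots\wedge\rho_n(y_n)$ with $\psi$ free of
$\vec y$. The quantifier turns each of them into
$\psi\wedge(\langle o\rangle\vec\rho)(x)$.
\end{proof}

A \emph{Horn sentence} is a sentence obtained in this way from a Horn
formula.

\begin{example}
In $\lo{MPL}$ write $\Diamond(x)$ for the successors of $x$. The sentence
$(\Diamond\top\wedge\Box p)\impl p'$, which \cite{JPWZ} shows to lie
outside Sturm's class, is equivalent to
$(\forall y\in\Diamond(x))(\exists z\in\Diamond(x))(p(z)\impl p'(x))$.
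\end{example}

A formula is \emph{typed} when each variable $x$ carries a shape $s(x)$,
such that $\alpha\in A_{s(x)}$ for each $\alpha(x)$ in the formula, and
$m=(o,s(y_1),\dots,s(y_n))\in O_{s(x)}$ for each quantifier over
$\vec y\in o(x)$. Any formula can be typed: rename its bound variables
apart and, from the innermost quantifiers outwards, let $s(x)$ collect the
atoms and moves applied to $x$.

For a finite set $V$ of typed variables put $T_V=\prod_{x\in V}T_{s(x)}$.
A typed formula with free variables in $V$ can be evaluated at
$t\in T_V$, by reading $\alpha(x)$ as $\alpha\in t(x)_\at$ and letting
$\vec y$ range over $t(x)_m$. By induction, it holds of pointed models if
and only if it holds of their types. The subsets of the finite set $T_V$
defined by typed Horn formulas are closed under intersections. So each
$X\subseteq T_V$ lies in a least one, denoted $\cl(X)$.

The next result is the core of the paper. Its back-and-forth construction
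descends from Keisler's \cite{keisler}, and its positions, a set on one
side against a point on the other, resemble those of the Horn simulations
of \cite{JPWZ}. Instead of working in saturated models, we build the
Boolean space along with the play.

\begin{proposition}\label{hull}
For each $X\subseteq T_V$,
\[
\cl(X)=\Big\{\prod f\ \Big|\ \Omega\text{ a Boolean space},\
f\colon\Omega\to X\Big\}.
\]
\end{proposition}

\begin{proof}
\fbox{$\supseteq$} We show by induction on a Horn formula $\theta$ that if
it holds at all values of $f$, then it holds at $\prod f$. This is clear
for $\top$, atoms and conjunctions, and for $\bot$ because
$\Omega\neq\emptyset$. If $\alpha(x)$ holds at $\prod f$, then it holds at
all values of $f$, which settles implications. For
$(\exists\vec y\in o(x))\theta$, choose a witness for each of the finitely
many values of $f$. This gives an $m$-section $g$ of the $x$-component of
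$f$, and $\prod g$ is a witness at $\prod f$ by the induction hypothesis
for $(f,g)$. For $(\forall\vec y\in o(x))\theta$, each element of
$(\prod f)(x)_m$ is $\prod g$ for such a section $g$, and $\theta$ holds
at all values of $(f,g)$.

\fbox{$\subseteq$} Let $t\in\cl(X)$. We construct stages $n=0,1,\dots$.
Stage $n$ has a finite set $V_n$ of typed variables, a finite set $I_n$, a
function $f_n\colon I_n\to T_{V_n}$, and $t_n\in T_{V_n}$, such that
\begin{equation}\label{inv}
t_n\in\cl(f_n(I_n)).
\end{equation}
Since $\bot$ is Horn, \eqref{inv} implies $I_n\neq\emptyset$. We start
with $V_0=V$, $I_0=X$, the inclusion $f_0$, and $t_0=t$. We shall have
$V_n\subseteq V_{n+1}$ and projections $\pi\colon I_{n+1}\to I_n$, such
that $t_{n+1}$ extends $t_n$ and $f_{n+1}(i)$ extends $f_n(\pi(i))$. A
step carries out one \emph{task}. There are three kinds, where $x\in V_n$,
$m\in O_{s(x)}$ has operator $o$, and $\vec y$ are new variables with the
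shapes listed in $m$.

\emph{(a) Given $\alpha\in t_n(x)_\at$.} Restrict $f_n$ to
$I_{n+1}=\{i\in I_n\mid\alpha\in f_n(i)(x)_\at\}$, and keep $V_n$ and
$t_n$. If a Horn formula $\theta$ holds on $f_{n+1}(I_{n+1})$, then
$\alpha(x)\impl\theta$ holds on $f_n(I_n)$, hence at $t_n$. So $\theta$
holds at $t_{n+1}$.

\emph{(b) Given $v\in t_n(x)_m$.} Add $\vec y$ and put
\[
I_{n+1}=\{(i,v')\mid i\in I_n,\ v'\in f_n(i)(x)_m\},\quad
f_{n+1}(i,v')=(f_n(i),v'),\quad t_{n+1}=(t_n,v).
\]
If a Horn formula $\theta$ holds on $f_{n+1}(I_{n+1})$, then
$(\forall\vec y\in o(x))\theta$ holds on $f_n(I_n)$, hence at $t_n$. So
$\theta$ holds at $t_{n+1}$.

\emph{(c) Given $g\colon I_n\to T_m$ with $g(i)\in f_n(i)(x)_m$ for all
$i$.} Add $\vec y$ and put $I_{n+1}=I_n$, $f_{n+1}=(f_n,g)$. Let the Horn
formula $\theta$ define $\cl(f_{n+1}(I_{n+1}))$. Then
$(\exists\vec y\in o(x))\theta$ holds on $f_n(I_n)$, hence at $t_n$.
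Choose $v\in t_n(x)_m$ such that $\theta$ holds at $(t_n,v)$, and put
$t_{n+1}=(t_n,v)$.

Thus each step maintains \eqref{inv}. Each stage has finitely many tasks,
and they remain tasks at all later stages, with $g$ composed with the
projections in case (c). Using a queue, we arrange that every task of
every stage is eventually carried out. If there is no task, we repeat the
stage.

Let $\Omega$ be the inverse limit of the non-empty finite sets $I_n$. It
is a Boolean space, and compactness gives two properties:
\begin{itemize}
\item[(i)] each map from $\Omega$ to a finite set factors through some
$I_n$;
\item[(ii)] a subset of $I_n$ that contains the image of $\Omega$ contains
the image of $I_{n'}$ for some $n'\geq n$.
\end{itemize}
Each variable $x\in\bigcup_nV_n$ has a type $t_x$, given by the $t_n$, and
a map $f_x\colon\Omega\to T_{s(x)}$, given by the $f_n$. We prove
$t_x=\prod f_x$ by induction on $s(x)$.

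If $\alpha\in(t_x)_\at$, then task (a) makes $\alpha$ hold at all values
of $f_x$. Conversely, if $\alpha$ holds at all values of $f_x$, then by
(ii) $\alpha(x)$ holds on some $f_n(I_n)$, and $\alpha\in(t_x)_\at$ by
\eqref{inv}.

If $v\in(t_x)_m$, then task (b) gives variables $\vec y$ such that
$t_{\vec y}=v$ and $f_{\vec y}$ is an $m$-section of $f_x$. By induction
$v=\prod f_{\vec y}\in(\prod f_x)_m$. Conversely, let $g$ be an
$m$-section of $f_x$. By (i) and (ii) it comes from a task of kind (c) at
some stage. This task gives $\vec y$ with $f_{\vec y}=g$ and
$t_{\vec y}\in(t_x)_m$. By induction $\prod g=t_{\vec y}\in(t_x)_m$.

Hence $t=\prod f$, where $f=(f_x)_{x\in V}$ is the projection
$\Omega\to I_0=X$.
\end{proof}

\subsection{Preservation by filtered products}

\begin{theorem}\label{horn}
For any class $\K$ of pointed $\Sigma$-models and any $\Sigma$-sentence
$\rho$ the following are equivalent:
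\begin{enumerate}
\item $\rho$ holds in all filtered products of members of $\K$;
\item some Horn sentence holds in all members of $\K$ and entails $\rho$.
\end{enumerate}
A sentence is preserved by filtered products if and only if it is
equivalent to a Horn sentence.
\end{theorem}

\begin{proof}
Horn sentences are preserved by filtered products. To see this, type the
underlying Horn formula. If it holds in $a_i$ for all $i$ in a member of
$F$, then by \eqref{hat} it holds at all values of the map $\hat u$ of
Thm.~\ref{fv}. By Prop.~\ref{hull} it holds at $\prod\hat u=\tp_s(a)$.
This also proves $2.\impl1$.

\fbox{$1.\impl2.$} Let $s$ decide $\rho$, let $X\subseteq T_s$ be the set
of types of members of $\K$, and let $\eta$ be the Horn sentence given by
a formula that defines $\cl(X)$. Then $\eta$ holds throughout $\K$. If
$b\models\eta$, then by Prop.~\ref{hull} and Lemma~\ref{realise} some
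filtered product of members of $\K$ has the type $\tp_s(b)$. This product
satisfies $\rho$, and so does $b$.

For the remaining half of the last statement, let $\K$ be the class of
pointed models of $\rho$.
\end{proof}

The following is a converse to \cite[Prop.~5.3]{D}, which passes from
local to global preservation.

\begin{corollary}\label{global}
A sentence is preserved by filtered products in $\I^*$ if and only if it
is equivalent in $\I^*$ to a Horn sentence.
\end{corollary}

\begin{proof}
Horn sentences are preserved in $\I^*$ by Thm.~\ref{horn} and
Fact~\ref{P}. Conversely, let $\rho$ be preserved in $\I^*$. Then
$\K=\{(M,w)\mid M\models^*\rho\}$ satisfies 1.\ of Thm.~\ref{horn}. The
resulting Horn sentence $\eta$ holds throughout $\K$, so
$\rho\models^*\eta$. It entails $\rho$ locally, so $\eta\models^*\rho$.
\end{proof}

\subsection{Preservation by filtered factors}

A \emph{Horn formula with a parameter} $\theta[q]$ is given by the grammar
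of Dfn.~\ref{horndef}, where a new propositional letter $q$ may be used in
place of $\alpha(x)$. Substituting $\top$ or $\bot$ for $q$ gives formulas
$\theta[\top]$ and $\theta[\bot]$.

\begin{theorem}\label{factors}
A $\Sigma$-sentence $\rho$ is preserved by filtered factors if and only if
there is a Horn formula with a parameter $\theta[q]$, with at most one free
variable, such that $\theta[\top]$ holds in all pointed $\Sigma$-models
and $\rho$ is equivalent to $\neg\theta[\bot]$.
\end{theorem}

\begin{proof}
In Prop.~\ref{hull} the atoms serve only as labels. We may therefore add
$q$ to the atoms of the shape $s$ of the free variable. The types become
pairs in $T_s\times\{0,1\}$, with $\prod(f,e)=(\prod f,\min e)$. The pair
$(t,1)$ satisfies $\theta[q]$ when $t$ satisfies $\theta[\top]$, and
$(t,0)$ satisfies it when $t$ satisfies $\theta[\bot]$.

\fbox{If} Type $\theta$, and let $a\models\rho$ be an $F$-product of
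$(a_i)_{i\in I}$. Put $u(i)=\tp_s(a_i)$, and let $e(i)$ be $1$ if
$a_i\models\rho$ and $0$ otherwise. Every $(u(i),e(i))$ satisfies
$\theta[q]$. By Prop.~\ref{hull} and Thm.~\ref{fv}, so does
$(\tp_s(a),\min\hat e)$. As $\theta[\bot]$ fails in $a$, we get
$\min\hat e=1$. By \eqref{hat}, $\{i\mid a_i\models\rho\}\in F$.

\fbox{Only if} Let $s$ decide $\rho$, and let $\theta[q]$ define $\cl(Y)$
for
\[
Y=\{(\tp_s(a),1)\mid a\text{ any pointed $\Sigma$-model}\}\cup
\{(\tp_s(a),0)\mid a\models\neg\rho\}.
\]
Then $\theta[\top]$ is valid and $\neg\rho$ entails $\theta[\bot]$. Now
let $\theta[\bot]$ hold in $b$. By Prop.~\ref{hull},
$(\tp_s(b),0)=\prod(f,e)$ for some $(f,e)\colon\Omega\to Y$. As $e$ takes
the value $0$, some value of $f$ is the type of a model of $\neg\rho$.
Lemma~\ref{realise} gives an $F$-product $a$ of type $\tp_s(b)$ whose
factors satisfy $\{i\mid a_i\models\rho\}\notin F$. By preservation $\rho$
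fails in $a$, hence in $b$.
\end{proof}

For instance, $\Diamond\top\wedge\Box p$ arises from
$(\forall y\in\Diamond(x))(\exists z\in\Diamond(x))(p(z)\impl q)$.

\begin{remark}
The validity of $\theta[\top]$ is a condition on the models of $\I$. Some
such condition is unavoidable. Consider first order logic over the Boolean
algebras with at least four elements. There `having exactly eight
elements' is preserved by filtered factors: for ultrafilters by
Cor.~\ref{los}, and for other filters because the product splits in two
and has at least sixteen elements. But any sentence equivalent to it over
this class holds in $2^3\cong2^2\times2$ and fails in $2^2$. So it is not
preserved by factors over all Boolean algebras, although the two
institutions have the same syntax.
\end{remark}

\subsection{{\L}o\'s theorem for arbitrary filters}

In this part $\I$ need only be $\F$-presented. The definition and the lemma
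below carry the ideas of Palyutin \cite{palyutin}, as presented in
\cite{fronteau}, over to operators.

\begin{definition}[h-sentence]
The \emph{h-sentences} form the least class that contains $\top$, $\bot$
and the atoms, is closed under conjunction, and with
$\vec\gamma,\vec\delta$ contains
\[
o[\vec\gamma\mid\vec\delta]\ =\ \langle o\rangle\vec\gamma\ \wedge\
\bigwedge_k\neg\langle o\rangle(\gamma_1,\dots,
\gamma_k\wedge\neg\delta_k,\dots,\gamma_n).
\]
\end{definition}

This sentence says that some witness satisfies $\vec\gamma$, and that all
those which do satisfy $\vec\delta$. For a unary modality it is
$\Diamond\gamma\wedge\Box(\gamma\impl\delta)$.

Correspondingly, the \emph{h-subsets} of $T_s$ are the finite
intersections of the sets $\emptyset$, $\{t\mid\alpha\in t_\at\}$ for
$\alpha\in A_s$, and
\[
[G\mid D]_m=\{t\mid\emptyset\neq t_m\cap G\subseteq D\},
\]
where $m\in O_s$ and $G,D$ are h-subsets of $T_m$. By the latter we mean
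products of h-subsets of the $T_{s_k}$. By induction, for each h-subset of
$T_s$ there is an h-sentence that holds in $a$ exactly when $\tp_s(a)$
belongs to it. Let $h(Z)$ be the least h-subset containing $Z$. For a
non-empty $Z\subseteq T_m$ it is computed componentwise.

\begin{lemma}\label{perfect}
Let $C\subseteq\Omega$ be non-empty, clopen and without isolated points.
If $f,f'\colon\Omega\to T_s$ agree outside $C$ and $h(f(C))=h(f'(C))$, then
$\prod f=\prod f'$.
\end{lemma}

\begin{proof}
By induction on $s$. The same atoms hold throughout $f(C)$ and $f'(C)$, so
the atomic parts agree. Let $g$ be an $m$-section of $f$ and
$G=h(g(C))$. By symmetry and the induction hypothesis, it suffices to find
an $m$-section $g'$ of $f'$ that agrees with $g$ outside $C$ and has
$h(g'(C))=G$.

The set $[G\mid T_m]_m$ contains $f(C)$, hence $f'(C)$. So
$r_m\cap G\neq\emptyset$ for each $r\in f'(C)$. Let $D$ be an h-subset of
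$T_m$ with $G\not\subseteq D$. Then $g(C)\not\subseteq D$, so
$[G\mid D]_m$ does not contain $f(C)$, and hence does not contain $f'(C)$.
This gives $r^D\in f'(C)$ and $v^D\in(r^D_m\cap G)\setminus D$.

There are finitely many such $D$, and $C$ has no isolated points. So we
can choose pairwise disjoint non-empty clopen sets
$C_D\subseteq C\cap f'^{-1}(r^D)$. Let $g'$ be $g$ outside $C$ and $v^D$
on $C_D$. At the remaining points $\xi$ let it be an element of
$f'(\xi)_m\cap G$ that depends only on $f'(\xi)$. Then $g'(C)$ lies in $G$
and in none of the sets $D$, so $h(g'(C))=G$.
\end{proof}

\begin{theorem}\label{hthm}
Let $F\in\F$ be a filter over $I$ such that $\Pw(I)/F$ is not atomic, for
instance the Fr\'echet filter over $\omega$. For any sentence $\rho$ the
following are equivalent:
\begin{enumerate}
\item $\rho$ is preserved by $\F$-products and $\F$-factors;
\item $\rho$ is preserved by $F$-products and $F$-factors;
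\item $\rho$ is equivalent to an h-sentence.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly 1.\ implies 2.

\fbox{$3.\impl1.$} By induction on h-sentences, where only
$\varepsilon=o[\vec\gamma\mid\vec\delta]$ needs an argument. Let $a$ be a
product of $(a_i)$ by a filter in $\F$. `Almost all' refers to that
filter.

Suppose that almost all $a_i$ satisfy $\varepsilon$. By (forth), some
witness of $a$ satisfies $\vec\gamma$. By (back), any such witness $b$ is
a filtered product of witnesses $b_j$. Almost all of these satisfy
$\vec\gamma$, hence $\vec\delta$. So $b\models\vec\delta$, and
$a\models\varepsilon$.

Suppose that $a\models\varepsilon$. By (back), almost all $a_j$ have a
witness $b_j\models\vec\gamma$. Choose it so that $\vec\delta$ fails in
it, whenever this is possible. The witness of $a$ given by (forth)
satisfies $\vec\gamma$, hence $\vec\delta$. So almost all $b_j$ satisfy
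$\vec\delta$, and for these $j$ we have $a_j\models\varepsilon$.

\fbox{$2.\impl3.$} Some non-zero element of $\Pw(I)/F$ has no atom below
it. It corresponds to a non-empty clopen $C\subseteq\Omega_F$ without
isolated points. Let $s$ decide $\rho$, and let $X$ be the set of types of
models of $\rho$. If $X$ is empty, take $\bot$. Otherwise let $\eta$ be an
h-sentence for $h(X)$, so that $\rho$ entails $\eta$.

Let $b\models\eta$ and $X'=X\cup\{\tp_s(b)\}$, so that $h(X')=h(X)$. By
partitioning $C$ into clopen sets, choose $u\colon I\to X$ and
$u'\colon I\to X'$ such that $\hat u$ and $\hat u'$ agree outside $C$,
$\hat u(C)=X$ and $\hat u'(C)=X'$. Take families of pointed models with
these types, and their $F$-products $a$ and $a'$. Then $a\models\rho$, by
preservation by $F$-products. By Lemma~\ref{perfect} and Thm.~\ref{fv},
$\tp_s(a)=\tp_s(a')$, so $a'\models\rho$. Preservation by $F$-factors gives
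$\{i\mid u'(i)\in X\}\in F$. By \eqref{hat} we get $X'\subseteq X$, that
is, $b\models\rho$.
\end{proof}

\begin{remark}
The theorem fails for \emph{every} $F$ with $\Pw(I)/F$ atomic. In first
order logic over Boolean algebras, let $\rho$ say that the algebra is
atomic. It is preserved by $F$-factors: choosing a non-zero element with
no atom below it in each factor that has one, and $0$ in the others, gives
an element of the product with no atom below it. It is preserved by
$F$-products: the support of a non-zero $x$ lies above an atom $J/F$, and
choosing atoms below the $x_j$ for almost all $j\in J$, and $0$ elsewhere,
gives an atom below $x$. But $\rho$ fails in the Fr\'echet power of the
two-element algebra, so it is not equivalent to an h-sentence.
\end{remark}

\subsection{The concrete logics}

\begin{corollary}
Theorems~\ref{fv}, \ref{horn}, \ref{factors} and \ref{hthm}, and
Corollaries~\ref{los} and \ref{global}, hold for all filters in each of the
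thirteen logics of Ex.~\ref{bench}.
\end{corollary}

\begin{proof}
They are presented, by Ex.~\ref{bench}.
\end{proof}

\begin{corollary}\label{modal}
Let $\rho$ be a sentence of $\lo{MPL}$ or $\lo{MMPL}$.
\begin{enumerate}
\item The standard translation of $\rho$ is equivalent to a first order
Horn formula if and only if $\rho$ is equivalent to a Horn sentence. Its
universal closure is equivalent to a first order Horn sentence if and only
if $\rho$ is globally equivalent to a Horn sentence.
\item It is decidable whether $\rho$ is preserved by filtered products,
and whether it is preserved by filtered factors. In the first case an
equivalent Horn formula can be computed.
\end{enumerate}
\end{corollary}

\begin{proof}
1. Filtered products of Kripke models are reduced products of first order
structures, and these preserve first order Horn formulas
\cite[Sect.~6.2]{CK}. So Thm.~\ref{horn} and Cor.~\ref{global} give one
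direction. For the other, read a formula of Dfn.~\ref{horndef} as a first
order formula. Moving the atomic antecedents inwards, past quantifiers and
conjunctions, makes it Horn in the usual sense.

2. Compute a shape $s$ that decides $\rho$. Satisfiability is decidable in
these logics \cite{BRV}. So Fact~\ref{types} lets us compute the set $X$
of types of models of $\rho$, and the set $Y$ in the proof of
Thm.~\ref{factors}. By Prop.~\ref{hull} and Lemma~\ref{definable},
membership in $\cl(X)$ or $\cl(Y)$ amounts to the satisfiability of a
computable sentence in a non-trivial Boolean algebra. This is decidable by
Fact~\ref{B}(3). By the proofs of Thms.~\ref{horn} and \ref{factors},
$\rho$ is preserved by products if and only if $\cl(X)=X$, and by factors
if and only if no $(t,0)\in\cl(Y)$ has $t\in X$. A formula defining
$\cl(X)$ is found by enumerating typed Horn formulas and evaluating them
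on $T_s$.
\end{proof}

The modal Horn grammars of \cite{sturm,JPWZ} have no variables. They close
the atoms, $\top$ and $\bot$ under $\wedge$, $\Diamond$, $\Box$ and
implications $L\impl H$. The antecedent $L$ is positive existential, or in
the extension of \cite{JPWZ} may also use $\Diamond\top\wedge\Box L'$. Such
$L$ are preserved by filtered factors. One may hope that a better choice
of antecedents would make our variables unnecessary. We show that it
would not.

Call a formula \emph{$k$-Horn} when it uses at most $k$ variables, which
may be bound repeatedly, and is given by the grammar of
Dfn.~\ref{horndef} enlarged by $L(x)\impl\theta$ for \emph{all} sentences
$L$ preserved by filtered factors. The grammars just described lie within
the $2$-Horn formulas.

\begin{proposition}\label{lower}
For each $k\geq1$ some Horn sentence of $\lo{MPL}$ is not equivalent to any
$k$-Horn formula.
\end{proposition}

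\begin{proof}
We encode the familiar fact that a complete graph of odd order has large
matchings but no perfect one. Let $N=2k+3$ and $P=\{p_0,\dots,p_N\}$. For
$d\in\mathbb{N}^N$ let $K(d)$ be the following Kripke model. Its worlds are
the pairs $(v,D)$, with a \emph{level} $0\leq v\leq N$ and $D\subseteq P$.
The letters false at $(v,D)$ are those in $D$. The successors of $(v,D)$,
for $v<N$, are the $(v+1,D')$ with $|D'|\leq d_{v+1}$, and worlds of level
$N$ have none.

An \emph{edge} is a two-element subset $e$ of $\{1,\dots,N\}$. Let
$K_e=K(1_e)$, where $1_e$ is the characteristic vector of $e$, and let
$B=K(N,\dots,N)$. Let $a_e$ and $b$ be $K_e$ and $B$ pointed at
$(0,\emptyset)$.

\emph{Step 1: some Horn sentence holds in all $a_e$ and fails in $b$.} Put
\[
\sigma=\neg\bigwedge_{v=1}^N\Big(\Diamond^v(\neg p_1\wedge\dots\wedge\neg
p_N)\ \wedge\ \Box^v(p_0\vee\dots\vee p_N)\Big),
\]
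which fails in $b$. Consider an $F$-product of a family
$(a_{u(i)})_{i\in I}$. Let $n_e\in\mathbb{N}\cup\{\infty\}$ be the number
of points of $\hat u^{-1}(e)$, and put $d_v=\sum_{e\ni v}n_e$.

A world reached in $v$ steps is given by sets $D(i)\subseteq P$ with at
most one element, empty unless $v\in u(i)$, and every such choice occurs.
By \eqref{hat}, the letters false there form the union of the values of
$\hat D$. Finitely many points of $\Omega_F$ can be separated by disjoint
clopen sets, so these unions are exactly the subsets of $P$ with at most
$d_v$ elements. Hence the $v$-th conjunct holds if and only if $d_v=N$. If
all the conjuncts held, we would have $2\sum_en_e=N^2$, which is odd. So
$\sigma$ holds in the product. Thm.~\ref{horn} now gives a Horn sentence
that holds in all $a_e$ and entails $\sigma$.

\emph{Step 2: every $k$-Horn formula that holds in all $a_e$ holds in
$b$.} The map $((v,D'),(v,D))\mapsto(v,D'\cup D)$ is a bisimulation between
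the pairs of equal level in $K(d)\times K(d')$ and $K(d+d')$. Take $d=1_e$
and $d+d'=(N,\dots,N)$. We obtain:
\begin{itemize}
\item[($*$)] if $D'\subseteq D$, then any sentence preserved by filtered
factors that holds at $(v,D)$ in $B$ holds at $(v,D')$ in $K_e$.
\end{itemize}

Let $V$ be a subset of the $k$ variables. A \emph{configuration} for $V$
consists of:
\begin{itemize}
\item[--] a level $l(x)$ for each $x\in V$;
\item[--] a set $S$ of pairwise disjoint edges, which determines a list of
\emph{copies}, two of each edge in $S$ and one of each other edge;
\item[--] for each copy $c$ of an edge $e$ and each $x\in V$, a set
$D_c(x)\subseteq P$ that is empty unless $l(x)\in e$.
\end{itemize}
Each copy $c$ of $e$ gives the assignment $x\mapsto(l(x),D_c(x))$ in
$K_e$. The \emph{joint} assignment in $B$ is
$x\mapsto(l(x),\bigcup_cD_c(x))$. We claim that a $k$-Horn formula with
free variables in $V$ that holds under the assignments of all copies holds
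under the joint one. Step~2 is the case of one variable, at level $0$,
with $S=\emptyset$.

We use induction on the formula. Constants, atoms and conjunctions are
clear, and implications follow from ($*$). Consider a quantifier over
$y\in\Diamond(x)$, with scope $\theta$. If $l(x)=N$, there are no
successors in any of the models and the claim is trivial. Otherwise put
$v=l(x)+1$.

We first adjust the configuration. Remove from $S$ each edge that contains
no $l(z)$ with $z\in V$. Its two copies carry the same assignment, so
nothing else changes. Now $|S|\leq k$, and $S$ leaves at least three
elements of $\{1,\dots,N\}$ uncovered. If $v$ is uncovered, add to $S$ an
edge joining $v$ to another uncovered element, and give its new copy the
assignment of the old one. The hypothesis and the joint assignment are
unchanged, and now exactly $N$ copies contain $v$.

For an existential quantifier, choose for each copy $c$ a successor
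$(v,D_c)$ that makes $\theta$ true. Then $|\bigcup_cD_c|\leq N$, so
$(v,\bigcup_cD_c)$ is a successor in $B$. For a universal quantifier, take
any successor $(v,D)$ in $B$. Distribute its at most $N$ letters over the
$N$ copies containing $v$, at most one to each. This gives successors
$(v,D_c)$ with $\bigcup_cD_c=D$, and they all make $\theta$ true. In both
cases set $l(y)=v$ and $D_c(y)=D_c$, overwriting any old values of $y$,
and apply the induction hypothesis to $\theta$.

Steps 1 and 2 together prove the proposition.
\end{proof}

\section{Conclusions}

Under the hypotheses of \cite{D}, the {\L}o\'s theorem for stratified
institutions is the simplest case of a composition theorem valid for all
filters. We have used this theorem to determine the sentences preserved by
filtered products, by filtered factors, and by both. For modal logic this
gives a grammar and a decision procedure for the formulas that are Horn in
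the first order sense, and the grammar needs unboundedly many variables.

Two questions are not settled here. For direct products alone,
Thm.~\ref{fv} gives a criterion in terms of types but we have no grammar.
Even in first order logic the known description is complicated
\cite{weinstein}. We also have not determined the complexity of the
decision problems of Cor.~\ref{modal}.

\end{document}
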